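# Continuous multiplicative graphs without Grey's condition: height process, modulus of continuity and fractal dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin, Duquesne and Wang encode the scaling limits of critical multiplicative random graphs by a height process. They construct it under Grey's condition on a Laplace exponent $\psi$, and they compute the dimensions of the limit graphs when the lower index of $\psi$ exceeds $1$. We remove both assumptions. The height process exists for all the parameters of Aldous and Limic. It is continuous, and the graphs are compact, if and only if Grey's condition holds, and we then find its modulus of continuity up to universal constants. We compute the Hausdorff, packing and Minkowski dimensions in every case. The known formula for the Hausdorff dimension does not survive: the dimension can take any value in $(2,\infty]$ while that formula gives $2$. The results on the modulus and on the dimensions also hold for all compact Lévy trees.

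## 1 Introduction

**Motivation and results.** Aldous & Limic [1] describe the component masses of critical multiplicative random graphs through the excursions above the infimum of
$$Y_t=-\alpha t-\tfrac12\kappa\beta t^2+\sqrt\beta B_t+\sum_{j\ge1}c_j\big(\mathbf 1_{\{E_j\le t\}}-\kappa c_jt\big).\tag{1.1}$$
Here $\alpha\in\mathbb R$, $\beta\ge0$, $\kappa>0$, and $(c_j)$ is nonnegative and nonincreasing with $\sum c_j^3<\infty$. The process $B$ is a Brownian motion, $E_j$ is exponential with rate $\kappa c_j$, and all are independent. The parameters of [1] are those for which
$$\beta>0\quad\text{or}\quad\textstyle\sum_jc_j^2=\infty,\tag{V}$$
and we assume (V) throughout. Set
$$\psi(\lambda)=\alpha\lambda+\tfrac12\beta\lambda^2+\sum_{j\ge1}\kappa c_j\big(e^{-\lambda c_j}-1+\lambda c_j\big).$$
The main theorem of Broutin, Duquesne & Wang [7, Theorem 2.6] associates with $Y$ a continuous height process $\mathcal H$, under Grey's condition
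$$\int^\infty\frac{d\lambda}{\psi(\lambda)}<\infty.\tag{G}$$
This process gives the metric of the components $\mathbf G_k$ of the continuous multiplicative graph. Let $\gamma$ and $\eta$ be the lower and upper limits of $\log\psi(\lambda)/\log\lambda$ as $\lambda\to\infty$. Under the further assumption $\gamma>1$, it is proved in [7] that $\mathbf G_k$ has Hausdorff dimension $\eta/(\eta-1)$ and packing dimension $\gamma/(\gamma-1)$.

We treat the whole range (V). All the answers are expressed through the function
$$\omega(t)=\int_0^t\psi^{-1}(1/s)\,ds,\qquad\text{where }\psi^{-1}(p)=\inf\{\lambda\ge0:\psi(\lambda)>p\},$$
which is finite exactly when (G) holds.

- The process $\mathcal H$ always exists, as a lower semicontinuous functional of $Y$. It is continuous under (G), and otherwise it is unbounded on every interval (Theorem 2.1).
- Under (G), its modulus of continuity is, up to universal constants,
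$$w(\delta)=\omega(\delta)+\delta\,\psi^{-1}\big(|\log\delta|/\delta\big)$$
(Theorem 2.2).
- Under (G), the Hausdorff and packing dimensions of $\mathbf G_k$ are the lower and upper limits of $\log t/\log\omega(t)$ as $t\to0$. Otherwise $\mathbf G_k$ is not compact and both are infinite (Theorem 2.3).
- The Hausdorff dimension is not determined by $\gamma$ and $\eta$ (Proposition 2.4).

The proofs are organised around the *rise* $\mathcal H_t-\min_{[s,t]}\mathcal H$. It can only increase when a nondecreasing function is added to $Y$. We place $Y$, in this order, between two Lévy processes whose exponents are equivalent to $\psi$, so that estimates on rises pass from Lévy processes to $Y$. For the dimensions, we replace the mass measure used in [7] by a measure on a Cantor set of times. These times gain some height at *every* scale, and the gains add up to a quantity of order $\omega$.

**Background and related work.**

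• *Lévy trees.* For Lévy processes, the height process and the fact that (G) characterises its continuity are due to Le Gall & Le Jan [14] and Duquesne & Le Gall [11]. The latter also find its Hölder exponent. The functional that we apply to $Y$ is theirs, and it already appears under (G) in the proof of [7, Theorem 2.6]. The dimensions of Lévy trees are computed in [12] when $\gamma>1$; the covering estimates of that paper need only (G). Duquesne & Winkel [13] study Lévy forests without (G).

• *Inhomogeneous continuum random trees (ICRT).* Blanc-Renaudie [6] proves the compactness criterion conjectured in [2], which is the analogue of (G). He computes the packing dimension of every ICRT. He also obtains the analogue of $\eta/(\eta-1)$ for the Hausdorff dimension, under an assumption that translates into
$$\log\lambda=(\psi(\lambda)/\lambda)^{o(1)}.\tag{1.2}$$
This is weaker than $\gamma>1$, and it is the most general earlier result on the Hausdorff dimension that we know for these models. Our compactness criterion and packing dimension are the counterparts of his. Our Hausdorff dimension formula needs no assumption, and it shows that (1.2) cannot simply be dropped. We do not treat ICRTs with deterministic parameters, for which Wang [15] raises the question of a height process.

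• *Limits of graphs.* Convergence of discrete graphs to the $\mathbf G_k$ under (G) is studied in [8]; see also [4]. For $\beta=0$, Bhamidi, van der Hofstad & Sen [5] obtain Gromov-weak limits without (G). They describe them by tilted ICRTs and not by a height process. We prove no convergence of discrete graphs here, and we do not identify our non-compact spaces with theirs. For the configuration model, Conchon-Kerjan & Goldschmidt [10] compare the exploration process with a Lévy process by a change of measure, whereas our comparison is pathwise.

**Plan of the paper.** Section 2 contains the definitions and the statements. Section 3 is deterministic and deals with the height function of a path. Section 4 gives the estimates for Lévy processes, and Section 5 transfers them to $Y$ and to the graphs. The dimension exponents are computed in Appendix A.

## 2 Exposition of the main results

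### 2.1 The height process

**The embedding into a Lévy process.** Let the $N_j$ be Poisson processes with rates $\kappa c_j$, independent of each other and of $B$. Take for $E_j$ the first jump time of $N_j$. Then $Y=X^{\mathtt b}-A$, where
$$X^{\mathtt b}_t=-\alpha t+\sqrt\beta B_t+\sum_jc_j\big(N_j(t)-\kappa c_jt\big),\qquad A_t=\tfrac12\kappa\beta t^2+\sum_jc_j\big(N_j(t)-1\big)_+ .$$
The process $A$ is nondecreasing. The process $X^{\mathtt b}$ is a Lévy process with $\mathbf E[e^{-\lambda X^{\mathtt b}_t}]=e^{t\psi(\lambda)}$ and Lévy measure $\pi=\sum_j\kappa c_j\delta_{c_j}$. We set $\varrho=\psi^{-1}(0)$.

We use the following result of [7] (Theorem 2.5, Lemmas 5.4 and 5.6), which requires only (V). With additional independent randomness, one can define a Lévy process $X$ with exponent $\psi$, a time $T^*\in(0,\infty]$ and a càdlàg map $\theta:[0,T^*)\to[0,\infty)$ with $\theta_0=0$, such that almost surely:

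- **(E1)** $t\mapsto\theta_t-t$ is nondecreasing, and $Y_t=X_{\theta_t}$ for $t<T^*$;
- **(E2)** $X_u\ge Y_a$ for all $a<T^*$ and $u\in[\theta_{a-},\theta_a]$;
- **(E3)** $\mathbf P(T^*>T\mid Y,A)=e^{-\varrho A_T}$ for each $T$.

By (E3), a property of $(Y,A)$ that holds a.s. on $\{T^*>T\}$ holds a.s.

**Regular paths.** A *gap* of a compact set $K\subset\mathbb R$ is a bounded component of its complement. Let $q(\varepsilon)=\int(x-\varepsilon)_+\,\pi(dx)$, which tends to infinity as $\varepsilon\to0$ when $\beta=0$. The *size* of $K$ is
$$\|K\|=\frac2\beta\,\mathrm{Leb}(K)\ \text{ if }\beta>0,\qquad\|K\|=\lim_{\varepsilon\to0}\frac{\#\{\text{gaps of }K\text{ longer than }\varepsilon\}}{q(\varepsilon)}\ \text{ if }\beta=0,$$
provided that the limit exists. Adding one point to $K$ does not affect its size.

A *path* is a càdlàg function $f:[0,\infty)\to\mathbb R$ with no negative jumps; we set $f(0-)=f(0)$. For $s\le t$, let
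$$m(s,t)=\inf_{[s,t]}f,\qquad K_t(s)=\overline{\{m(u,t):0\le u\le s\}},\qquad K_t=K_t(t).$$
We say that $f$ is *regular at $r$* if
$$F_r(y)=\|K_r\cap(-\infty,y]\|$$
is well defined, finite and continuous in $y\in\mathbb R$. We say that $f$ is *regular* if it is regular at a dense set of times. In that case $\ell_t(s)=\|K_t(s)\|$ exists for all $s<t$, by Lemma 3.1 below. The *height function* of $f$ is
$$H^f_0=0,\qquad H^f_t=\sup_{s<t}\ell_t(s)\in[0,\infty].$$
We add an index $f$ to $m$, $K$ or $\ell$ when the path needs to be specified.

**Theorem 2.1.** *Almost surely, $X$ and $Y$ are regular at Lebesgue-almost every time. The process $\mathcal H=H^Y$ is lower semicontinuous and finite almost everywhere, and $\mathcal H_t$ is a measurable functional of $Y_{\cdot\wedge t}$. Moreover, the following hold almost surely.*

*(i) $\mathcal H_t=H^X_{\theta_t}$ for all $t<T^*$.*

*(ii) If (G) holds, then $\mathcal H$ is finite and continuous, and it is the process of [7, Theorem 2.6].*

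*(iii) If (G) fails, then $\mathcal H$ is unbounded on every nontrivial interval, and it is infinite on a dense $G_\delta$ set.*

**Proof.** See Section 5.2. ∎

**Theorem 2.2.** *There are universal constants $0<c<C<\infty$ with the following property. If (G) holds, then almost surely, for every nontrivial compact interval $I\subset[0,\infty)$ and all sufficiently small $\delta$,*
$$c\,w(\delta)\le\sup\big\{|\mathcal H_t-\mathcal H_s|:s,t\in I,\ |t-s|\le\delta\big\}\le C\,w(\delta).$$

**Proof.** See Section 5.2. ∎

**Remark.** If $\beta>0$, then $w(\delta)\asymp\sqrt{\delta|\log\delta|}$. If $\beta=0$, then $\psi(\lambda)/\lambda\asymp\sum_jc_j^2(1\wedge\lambda c_j)$ at infinity, which gives the following examples.

- For $c_j=j^{-1/(\gamma+1)}$ with $1<\gamma<2$, we get $w(\delta)\asymp\delta^{1-1/\gamma}|\log\delta|^{1/\gamma}$.
- For $c_j\asymp j^{-1/2}(\log j)^a$ with $a>0$, we get $w(\delta)\asymp|\log\delta|^{-2a}$.
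- For $c_j=j^{-1/2}$, condition (V) holds and (G) fails. □

### 2.2 The continuous multiplicative graphs. Fractal properties

Let $J_t=\inf_{[0,t]}Y$. Under (V), the set $\{Y>J\}$ is a union of bounded open intervals $(l_k,r_k)$, $k\ge1$, that can be ranked by decreasing length, and $Y=J$ at their endpoints [7, Lemma 5.7 and Proposition 5.8]. On the set $\{t\in[l_k,r_k]:\mathcal H_t<\infty\}$, consider the pseudometric
$$d_{\mathcal H}(s,t)=\mathcal H_s+\mathcal H_t-2\min_{[s\wedge t,s\vee t]}\mathcal H .$$
Let $\mathcal T_k$ be the completion of the associated metric space, and let $\varpi$ be the canonical projection.

Given $Y$, let $(t_p,y_p)$ be the atoms of a Poisson measure with intensity $\kappa\mathbf 1_{\{0<y<Y_t-J_t\}}\,dt\,dy$. Let $s_p=\inf\{s\le t_p:\inf_{[s,t_p]}(Y-J)>y_p\}$. We define $\mathbf G_k$ as the metric quotient of $\mathcal T_k$ that identifies $\varpi(s_p)$ with $\varpi(t_p)$, for the finitely many $t_p\in[l_k,r_k]$. It carries the image $\mathbf m_k$ of Lebesgue measure. Under (G), this is the definition of [7].

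We write $\dim_H$, $\dim_p$, $\underline\dim_M$ and $\overline\dim_M$ for the Hausdorff, packing and Minkowski dimensions. The packing dimension is the infimum of $\sup_i\overline\dim_ME_i$ over countable covers $(E_i)$. Under (G), set
$$\underline D=\liminf_{t\to0}\frac{\log t}{\log\omega(t)},\qquad\overline D=\limsup_{t\to0}\frac{\log t}{\log\omega(t)} .$$
When (G) fails, set $\underline D=\overline D=\infty$.

**Theorem 2.3.** *Almost surely, the following hold for all $k\ge1$.*

*(i) $\mathbf G_k$ is a well-defined complete separable metric space, and $\mathbf m_k$ has full support.*

*(ii) If (G) holds, then $\mathbf G_k$ is compact. Otherwise it is unbounded and none of its balls is totally bounded.*

*(iii) Every nonempty open set $O\subset\mathbf G_k$ satisfies*
$$\dim_HO=\underline\dim_MO=\underline D,\qquad\dim_pO=\overline\dim_MO=\overline D.$$

**Proof.** See Section 5.3. ∎

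**Proposition 2.4.** *We use the convention $1/0=\infty$.*

*(i) We always have $\overline D=\gamma/(\gamma-1)$ and $\underline D\ge\eta/(\eta-1)$. The inequality is an equality under (1.2), and in particular when $\gamma>1$.*

*(ii) For every $d\in(2,\infty]$, there are parameters such that (G) holds, $\gamma=1$, $\eta=2$ and $\underline D=d$.*

**Proof.** See Appendix A. ∎

Part (i) contains [7, Proposition 2.7]. The displayed statement of that proposition exchanges the two indices; the values that we quote are those found in its proof.

**Corollary 2.5.** *Let $\psi$ be any critical or subcritical branching mechanism satisfying (G). Then Theorem 2.2 holds for the $\psi$-height process. Under the excursion measure, Theorem 2.3 (iii) holds almost everywhere for the $\psi$-Lévy tree.*

**Proof.** See the end of Section 5.3. ∎

## 3 The height function of a regular path

**Lemma 3.1.** *Let $f$ be a regular path and write $H=H^f$.*

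*(i) If $f$ is regular at $r$ and $s\le r\le t$, then*
$$\|K_t(s)\|=F_r(m(s,t)).\tag{3.1}$$
*Hence $\ell_t(s)$ is defined and finite for $s<t$. It is continuous and nondecreasing in $s\in[0,t)$, and continuous and nonincreasing in $t\in(s,\infty)$. If $f$ is regular at $t$, then $H_t=\|K_t\|$.*

*(ii) For $s<t$, we have $\min_{[s,t]}H=\ell_t(s)$. The minimum is attained at every $u\in[s,t]$ such that $f(u-)\le m(s,t)$.*

*(iii) $H$ is lower semicontinuous. If $s<t$ and $H_s<a<H_t$, then $H$ takes the value $a$ in $(s,t)$.*

**Proof.** (i) Let $y=m(s,t)$. For $u\le s$ we have $m(u,t)=m(u,r)\wedge y$, and for $u\in[s,r]$ we have $m(u,r)\ge y$. Thus $K_t(s)=(K_r\cap(-\infty,y])\cup\{y\}$, which gives (3.1) and the monotonicity statements.

Since $f$ has no negative jumps, $m(s,t)$ is continuous in $t$, and therefore so is $\ell_t(s)$. Next,
$$\ell_t(s)=F_r(m(s,r))\wedge F_r(m(r,t)).$$
The jumps of $s\mapsto m(s,r)$ cross gaps of $K_r$, and $F_r$ is constant on the closure of each gap. This gives continuity in $s$. If $f$ is regular at $t$, the same argument with $r=t$ gives $H_t=F_t(f(t))=\|K_t\|$.

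(ii) For $u\in(s,t]$ we have $\ell_t(s)\le\ell_u(s)\le H_u$. Also $\ell_t(s')\le\ell_s(s')\le H_s$ for $s'<s$, so that $\ell_t(s)\le H_s$ by continuity. (If $s=0$, both sides vanish.)

Now let $u\in[s,t]$ satisfy $f(u-)\le m(s,t)$. Such a time exists because $f$ is càdlàg with no negative jumps. The case $u=0$ is trivial. Otherwise, for $s'<u$ we have $m(s',u)=m(s',t)$, so $\ell_u(s')=\ell_t(s')$ by (3.1). If $u=s$, letting $s'\uparrow s$ gives $H_u=\ell_t(s)$. If $u>s$, then $m(s',t)=m(s,t)$ for $s'\in(s,u)$. Hence $\ell_t(s')=\ell_t(s)$, and again $H_u=\ell_t(s)$.

(iii) For $s<t_0$, we have $\liminf_{t\to t_0}H_t\ge\lim_{t\to t_0}\ell_t(s)=\ell_{t_0}(s)$. Letting $s\uparrow t_0$ proves lower semicontinuity. If $H_s<a<H_t$, then $\ell_t(s')=a$ for some $s'\in(s,t)$, and we apply (ii) on $[s',t]$. ∎

We define the *rise* by $R_f(t,t)=0$ and
$$R_f(s,t)=H^f_t-\min_{[s,t]}H^f=\lim_{s'\uparrow t}\big(\ell_t(s')-\ell_t(s)\big),\qquad s<t.$$
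It is nonincreasing in $s$ and lower semicontinuous in $t>s$. For $a\le b\le c$ with finite heights, $R_f(a,c)\le R_f(a,b)+R_f(b,c)$. The difference $\ell_t(s')-\ell_t(s)$ is the size of the closure of $\{m(u,t):s\le u\le s'\}$. Consequently, $R_f(s,s+\cdot)$ is the height function of the shifted path $f(s+\cdot)-f(s)$.

**Lemma 3.2.** *Let $f$ and $g$ be regular paths such that $g-f$ is nondecreasing on $[0,T]$. Then $R_f(s,t)\le R_g(s,t)$ for all $s\le t\le T$.*

**Proof.** Let $\rho^f_t$ be the Stieltjes measure of $u\mapsto m_f(u,t)$. For $u<u'\le t$,
$$\rho^f_t((u,u'])=\sup_{a\in[u,u']}\ \inf_{b\in[u',t]}\big(f(b)-f(a)\big)_+ .$$
Hence $\rho^f_t\le\rho^g_t$. If $\beta>0$, then $\ell_t(s')-\ell_t(s)$ is $2/\beta$ times the mass that the diffuse part of $\rho_t$ gives to $(s,s']$. If $\beta=0$, it is the limit of $1/q(\varepsilon)$ times the number of atoms of $\rho_t$ in $(s,s']$ with mass larger than $\varepsilon$. Both quantities are monotone in $\rho_t$. ∎

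## 4 Properties of the height process of a Lévy process

In this section only, $X$ is a spectrally positive Lévy process with a general critical or subcritical exponent
$$\phi(\lambda)=\alpha'\lambda+\tfrac12\beta\lambda^2+\int(e^{-\lambda x}-1+\lambda x)\,\pi'(dx),\qquad\alpha'\ge0,\quad\int(x\wedge x^2)\,\pi'(dx)<\infty .$$
We assume that $X$ has infinite variation. The functions $q,\omega,w$ and condition (G) refer to $\phi$.

### 4.1 Preliminaries

Let $h(t)=t\phi^{-1}(1/t)$. It is nondecreasing because $\phi^{-1}$ is concave. Since $\omega(t)=\int_0^th(s)\,ds/s$, under (G) we have, for $s\le t$,
$$h(t)\le\omega(t),\qquad h(s)\log(t/s)\le\omega(t)-\omega(s)\le h(t)\log(t/s).\tag{4.1}$$
Fubini's theorem gives
$$\omega\big(1/\phi(\lambda)\big)=\frac{\lambda}{\phi(\lambda)}+\int_\lambda^\infty\frac{du}{\phi(u)},\tag{4.2}$$
so that $\omega$ is finite if and only if (G) holds. For $\delta<1/e$, set
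$$\lambda_\delta=\phi^{-1}\big(|\log\delta|/\delta\big),\qquad x_\delta=|\log\delta|/\lambda_\delta,\qquad w_0(\delta)=\delta\lambda_\delta=|\log\delta|\,h\big(\delta/|\log\delta|\big).$$
Then $w=\omega+w_0$. By (4.1),
$$w_0(\delta)\le|\log\delta|\,h(\delta)\le2\big(\omega(\sqrt\delta)-\omega(\delta)\big),\qquad w(\delta)\le2|\log\delta|\,\omega(\delta).\tag{4.3}$$
In particular $w(\delta)\to0$ under (G). The definitions also give $w(\delta')\le2w(\delta)$ for $\delta\le\delta'\le2\delta$. All of this holds for $\psi$ as well, with $\lambda>\varrho$ in (4.2).

We shall use the following known facts.

- **(L1)** [3, Chapters VI and VII], [11, Section 1.1]. The local time $L$ of $X$ at its supremum can be normalised so that $L^{-1}$ and $U=X\circ L^{-1}$ are subordinators, possibly killed, with exponents $p/\phi^{-1}(p)$ and $\phi(\lambda)/\lambda$. Thus $U$ has drift $\beta/2$, and its jumps larger than $\varepsilon$ occur at rate $q(\varepsilon)$.
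- **(L2)** [11, Section 1.2, Corollary 1.4.2 and Theorem 1.4.3]. Let $\widehat L_t$ be the local time $L_t$ of the reversed process $(X_t-X_{(t-s)-})_{s\le t}$, which has the law of $(X_s)_{s\le t}$. The process $(\widehat L_t)$ has a lower semicontinuous modification $\widetilde H$. It is continuous under (G), and otherwise it is unbounded on every nontrivial interval.
- **(L3)** [11, Proposition 1.3.1]. Assume (G). For $a>0$, let $\tau_s=\inf\{t:\int_0^t\mathbf 1_{\{\widetilde H_u>a\}}du>s\}$. Then $(\widetilde H_{\tau_s}-a)_{s\ge0}$ has the law of $\widetilde H$.

**Lemma 4.1.** *For each $r>0$, almost surely $X$ is regular at $r$ and $H^X_r=\widetilde H_r$. In particular $H^X_r$ has the law of $L_r$. For $z,y,\lambda>0$,*
$$\mathbf P\big(H^X_r-F_r(X_r-z)>y\big)\le\exp\big(\lambda z-y\phi(\lambda)/\lambda\big).\tag{4.4}$$

**Proof.** Almost surely, for every $a$ up to the lifetime of $U$, the closure of $U([0,a))$ has size $a$. If $\beta>0$, this holds because the drift is $\beta/2$. If $\beta=0$, it follows from the strong law of large numbers for Poisson processes, first for rational $a$ and then for all $a$ by monotonicity.

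Let $\widehat U$ be the ladder height process of $X$ reversed at $r$, extended independently after time $r$. Up to one point, $X_r-K_r$ is the closure of $\widehat U([0,\widehat L_r))$. Hence $\|K_r\|=\widehat L_r$ and
$$\|K_r\|-F_r(X_r-z)=\widehat L_r\wedge\inf\{a:\widehat U_a>z\}.$$
The right side is continuous in $z$ because $\widehat U$ is strictly increasing. It exceeds $y$ only if $\widehat U_y\le z$, and Markov's inequality gives (4.4). ∎

Thus $X$ is a.s. regular at all rational times, and by Fubini's theorem at almost all times. We write $H=H^X$ and $R=R_X$. The process $R(s,s+\cdot)$ has the law of $H$, and the rises in disjoint deterministic intervals are independent.

The set $\{\widetilde H>a\}$ is open, and $H=\widetilde H$ at rational times. So (L2) implies:
$$\text{if (G) fails, then a.s. }\sup_{u\in(s,t)}R(s,u)=\infty\text{ for all rational }s<t.\tag{4.5}$$
Finally, (L1) and the inequality $1\wedge x\le2(1-e^{-x})$ give
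$$\mathbf P(H_t>y)\le e^{pt-yp/\phi^{-1}(p)},\qquad\mathbf E\big[1\wedge(L^{-1}_y/t)\big]\le\frac{2y}{h(t)},\qquad p,t,y>0.\tag{4.6}$$

### 4.2 Upper bounds

We call $\delta$ *dyadic* if $\delta=2^{-n}$ for an integer $n$.

**Proposition 4.2.** *Assume (G). Almost surely, for every $T$, all sufficiently small dyadic $\delta$ and all $0\le s\le t\le T$:*

*(i) if $t-s\le\delta$, then $R(s,t)\le10w(\delta)$ and $X_s-m(s,t)\le4x_\delta$;*

*(ii) if $X_s-m(s,t)\le6x_\delta$, then $H_s-\min_{[s,t]}H\le23w(\delta)$.*

*In particular, $H$ is continuous and $H=\widetilde H$.*

**Proof.** By (4.6) with $p=|\log\delta|/\delta$, we have $\mathbf P(H_t>5w_0(\delta))\le\delta^3$ for $t\le2\delta$. There are $O(\delta^{-2})$ pairs $a\in\delta\mathbb N$, $b\in\delta^2\mathbb N$ with $a\le b\le(a+2\delta)\wedge T$. By the Borel–Cantelli lemma, almost surely $R(a,b)\le5w_0(\delta)$ for all these pairs and all small dyadic $\delta$.

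We now use a chaining argument. Let $t-s\le\delta$ and $\delta_k=\delta^{2^k}$. Let $b_0$ be the largest point of $\delta\mathbb N$ not exceeding $s$. For $k\ge1$, let $b_k$ be the largest point of $\delta_k\mathbb N$ not exceeding $t$. Monotonicity, lower semicontinuity and subadditivity of the rise give
$$R(s,t)\le R(b_0,t)\le\sum_{k\ge0}R(b_k,b_{k+1})\le5\sum_{k\ge0}w_0(\delta_k).$$
By (4.3), $w_0(\delta_k)\le2(\omega(\delta_{k-1})-\omega(\delta_k))$ for $k\ge1$. Hence $R(s,t)\le5w_0(\delta)+10\omega(\delta)\le10w(\delta)$.

Next, let $Z_t=\sup_{[0,t]}X-X_t$. Since $Z_{t'}\ge Z_t-(X_{t'}-X_t)$ for $t'\ge t$ and $\phi\ge0$, the process $e^{\lambda Z}$ is a submartingale. By time reversal, $Z_t$ has the law of $-\inf_{[0,t]}X$. Doob's $L^2$ inequality for the submartingale $e^{-\lambda X/2}$ then gives $\mathbf E[e^{\lambda Z_t}]\le4e^{t\phi(\lambda)}$. Taking $\lambda=\lambda_\delta$, we obtain
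$$\mathbf P\Big(\sup_{[0,2\delta]}Z>4x_\delta\Big)\le4\delta^2 .$$
We apply this in the $O(1/\delta)$ windows $[a,a+2\delta]$, $a\in\delta\mathbb N\cap[0,T]$. The Borel–Cantelli lemma completes the proof of (i).

For (ii), we use (4.4) with $\lambda=\lambda_\delta$. For each $a$, the event $\{H_a-F_a(X_a-10x_\delta)>13w_0(\delta)\}$ has probability at most $\delta^3$. So for small dyadic $\delta$ it occurs for no $a\in\delta\mathbb N\cap[0,T]$.

Let $s,t$ be as in (ii), and let $a$ be the largest point of $\delta\mathbb N$ not exceeding $s$. By (i), $m(a,s)\ge X_a-4x_\delta$. Also $m(s,t)\ge X_s-6x_\delta\ge m(a,s)-6x_\delta$. Thus $m(a,t)\ge X_a-10x_\delta$, and Lemma 3.1 gives
$$\min_{[s,t]}H\ge F_a(m(a,t))\ge H_a-13w_0(\delta).$$
Since $H_s\le H_a+R(a,s)\le H_a+10w(\delta)$, assertion (ii) follows. Together, (i) and (ii) show that $H$ is finite and continuous. It agrees with $\widetilde H$ at rational times, hence everywhere. ∎

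### 4.3 A Cantor set of separated times

The next proposition gives the lower bounds on the dimensions. The recursion in its proof is of the kind used in fractal percolation [9].

**Proposition 4.3.** *Assume (G). Fix an integer $M\ge10$ and $t_0>0$, and set $t_n=t_0(4M)^{-n}$. There is an event of probability at least $9/10$, determined by $(X_s)_{s\le t_0}$, on which there exists a map $\sigma:\{1,\dots,M\}^{\{1,2,\dots\}}\to[0,t_0]$ with the following property. If $\mathbf i$ and $\mathbf j$ first differ at position $n$, with $i_n<j_n$, then*
$$\sigma(\mathbf i)\le\sigma(\mathbf j)\qquad\text{and}\qquad R\big(\sigma(\mathbf i),\sigma(\mathbf j)\big)\ge\frac{\omega(t_n)}{40\log(4M)} .$$

**Proof.** Set $a_n=h(t_n)/40$. A *function of generation $n$* is a continuous function $g:[0,t_n]\to[0,\infty)$ with $g(0)=0$. For such a function we write $\mathrm r_g(s,t)=g(t)-\min_{[s,t]}g$.

*Blocks and children.* Cut $[0,t_n]$ into $2M$ blocks of length $2t_{n+1}$, with left endpoints $z_i=2it_{n+1}$, $0\le i<2M$. Set $g_i(s)=\mathrm r_g(z_i,z_i+s)$ for $s\le2t_{n+1}$. We call block $i$ *open* if $g_i$ spends more than $t_{n+1}$ units of time strictly above $a_{n+1}$. In that case, for $s\le t_{n+1}$, set
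$$\tau_s=\inf\Big\{t:\int_0^t\mathbf 1_{\{g_i(u)>a_{n+1}\}}du>s\Big\},\qquad g^{(i)}(s)=g_i(\tau_s)-a_{n+1},\qquad\iota_i(s)=z_i+\tau_s .$$
The *child* $g^{(i)}$ is a function of generation $n+1$, and $\iota_i$ is an increasing map into block $i$. For $x\le z_i$ and $s\le s'$, we have
$$\mathrm r_g(x,\iota_i(s))\ge a_{n+1}+\mathrm r_{g^{(i)}}(0,s),\qquad\mathrm r_g(\iota_i(s),\iota_i(s'))\ge\mathrm r_{g^{(i)}}(s,s').\tag{4.7}$$
Indeed, the first left side is at least $g_i(\tau_s)$. The second equals $\mathrm r_{g_i}(\tau_s,\tau_{s'})$, and removing time intervals can only increase a minimum.

*Good functions.* Every function is declared $0$-good. A function is $(N+1)$-*good* if at least $M$ of its blocks are open and have an $N$-good child. By induction, $(N+1)$-good implies $N$-good. We claim that, for all $n$ and $N$, the restriction of $H$ to $[0,t_n]$ is $N$-good with probability at least $9/10$.

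We argue by induction on $N$. Let $g$ be this restriction. The $g_i$ are independent, and each has the law of $H$ on $[0,2t_{n+1}]$. By Lemma 4.1 and (4.6), the mean time that $g_i$ spends in $[0,a_{n+1}]$ is
$$\mathbf E\big[2t_{n+1}\wedge L^{-1}_{a_{n+1}}\big]\le\frac{4t_{n+1}a_{n+1}}{h(2t_{n+1})}\le\frac{t_{n+1}}{10}.$$
So a block fails to be open with probability at most $1/10$.

Extend $g_i$ to a copy of $H$ on $[0,\infty)$. By (L3), when the block is open, its child is the restriction to $[0,t_{n+1}]$ of a process with the law of $H$. By the induction hypothesis, the probability that the block is open and its child is not $N$-good is at most $1/10$.

The blocks therefore fail independently, each with probability at most $1/5$. By Chebyshev's inequality, more than $M$ of them fail with probability at most
$$\frac{2M\cdot4/25}{(3M/5)^2}=\frac8{9M}<\frac1{10}.$$
This proves the claim.

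*The Cantor set.* With probability at least $9/10$, the restriction of $H$ to $[0,t_0]$ is $N$-good for all $N$. Call such a function *good*. There are finitely many blocks, so a good function has at least $M$ open blocks with good children. Number the first $M$ of them from left to right, and repeat the selection in each child.

Composing the maps $\iota$ associates with each word $\mathbf u$ of length $N$ an increasing map $\iota_{\mathbf u}:[0,t_N]\to[0,t_0]$. For an infinite word $\mathbf i$, the sequence $\iota_{\mathbf i|N}(0)$ is nondecreasing in $N$. Let $\sigma(\mathbf i)$ be its limit.

Let $\mathbf i,\mathbf j$ be as in the statement, and let $N\ge n$. Then $\iota_{\mathbf i|N}(0)\le\iota_{\mathbf j|N}(0)$. We use the second inequality of (4.7) for the first $n-1$ letters, and the first inequality for the letters $j_n,\dots,j_N$. This gives
$$R\big(\iota_{\mathbf i|N}(0),\iota_{\mathbf j|N}(0)\big)\ge a_n+\dots+a_N .$$
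Since $H$ is continuous, $R(\sigma(\mathbf i),\sigma(\mathbf j))\ge\sum_{k\ge n}a_k$. Finally, (4.1) gives $\omega(t_n)\le\log(4M)\sum_{k\ge n}h(t_k)$. ∎

### 4.4 Lower bound on the modulus

**Proposition 4.4.** *There is a universal $c_0>0$ such that, under (G), the following holds almost surely. For every nontrivial compact interval $I$ and all sufficiently small dyadic $\delta$, there are $s\le t\le s+\delta$ in $I$ with $R(s,t)\ge c_0w(\delta)$.*

**Proof.** We apply Proposition 4.3 with $M=10$ and $t_0=\delta$. Since $\omega(\delta/40)\ge\omega(\delta)/40$, with probability at least $9/10$ the interval $[0,\delta]$ contains a rise at least equal to a universal multiple of $\omega(\delta)$.

Next, let $j=\lfloor|\log\delta|\rfloor$ and $y=h(\delta/j)/10$. By (4.6), $\mathbf P(L_y^{-1}<\delta/j)\ge4/5$. Since $jy\ge w_0(\delta)/20$, we get
$$\mathbf P\big(H_\delta\ge w_0(\delta)/20\big)\ge\mathbf P(L^{-1}_{jy}<\delta)\ge(4/5)^j\ge\delta^{1/2}.$$
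Now $\max(\omega,w_0)\ge w/2$. So for a universal $c_0$ and small $\delta$, an interval of length $\delta$ contains a rise at least $c_0w(\delta)$ with probability at least $\delta^{1/2}$. An interval $I$ contains $\lfloor|I|/\delta\rfloor$ independent trials. We conclude by the Borel–Cantelli lemma, applied to all rational intervals. ∎

## 5 Properties of the continuous processes and graphs

### 5.1 Comparison with Lévy processes

We say that an exponent $\phi$ as in Section 4 is *equivalent* to $\psi$ if the following three conditions hold:

- it has the same coefficient $\beta$;
- $\phi^{-1}\sim\psi^{-1}$ at infinity;
- when $\beta=0$, its function $q_\phi$ satisfies $q_\phi\sim q$ at $0$.

Equivalent exponents define the same size $\|\cdot\|$, and they satisfy (G) together. Their functions $\omega$, $w$ and $x_\delta$ agree up to factors $1+o(1)$.

The exponent $\psi(\varrho+\cdot)$ is critical or subcritical. It is equivalent to $\psi$, because its inverse is $\psi^{-1}-\varrho$ and its function $q$ differs from that of $\psi$ by at most $\varrho\int x^2\pi(dx)<\infty$. On bounded time intervals, the laws of the two Lévy processes are mutually absolutely continuous [3, Chapter VII]. Hence the almost sure statements of Section 4 apply, with the exponent $\psi(\varrho+\cdot)$, to $X^{\mathtt b}$ and to the process $X$ of Section 2.1.

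Since $X^{\mathtt b}-Y$ is nondecreasing, $X^{\mathtt b}$ bounds $Y$ from above in the sense of Lemma 3.2. A bound from below is less direct, because a Lévy process may repeat a jump size that $Y$ uses only once. We obtain one by rounding the jumps.

**Lemma 5.1.** *The probability space can be chosen to carry a countable family of Lévy processes, with exponents equivalent to $\psi$, that has the following property. Almost surely, for every $T$, the family contains a process $X^-$ such that $Y-X^-$ is nondecreasing on $[0,T]$.*

**Proof.** Let $\Gamma_1=\{j:c_j\ge1\}$, and let $\Gamma_k=\{j:1/k\le c_j<1/(k-1)\}$ for $k\ge2$. With $n_k=\#\Gamma_k$, we have $\sum_kn_kk^{-3}<\infty$.

Let the $\Xi_k$ be Poisson measures on $[0,\infty)^2$ with Lebesgue intensity, independent of each other and of $B$. The first coordinate is time. We construct the $E_j$, $j\in\Gamma_k$, from $\Xi_k$ as follows. At each time, we lay intervals of lengths $\kappa c_j$ end to end from the origin of the second axis, one for each $j\in\Gamma_k$ such that $E_j$ has not yet occurred. We let $E_j$ be the time at which an atom falls in the interval of $j$. The $E_j$ are then independent and exponential with rates $\kappa c_j$. We continue each $N_j$ independently after $E_j$.

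Fix integers $T\ge1$ and $k_0\ge2$, and set
$$d_k=\frac{4\kappa Tn_k}k+\sqrt k,\qquad\nu_k=\frac\kappa k\,(n_k-d_k)_+\mathbf 1_{\{k\ge k_0\}},\qquad P_k(t)=\Xi_k([0,t]\times[0,\nu_k]).$$
Let $b_k=\kappa\sum_{j\in\Gamma_k}c_j^2-\nu_k/k\ge0$. For $k\ge k_0$,
$$b_k\le\kappa n_k\big((k-1)^{-2}-k^{-2}\big)+\kappa d_kk^{-2},$$
so that $b=\sum_kb_k$ is finite. The member of the family with indices $(T,k_0)$ is
$$X^-_t=-(|\alpha|+b+\kappa\beta T)\,t+\sqrt\beta B_t+\sum_k\frac{P_k(t)-\nu_kt}k .$$
Its exponent $\psi^-$ is critical or subcritical, with Lévy measure $\pi^-=\sum_k\nu_k\delta_{1/k}$.

We check that $\psi^-$ is equivalent to $\psi$. Let $\varphi$ vanish at $0$ and be such that $\varphi$ and $x-\varphi(x)$ are both nondecreasing. We have $\nu_k\le\kappa\sum_{\Gamma_k}c_j$, and $c_j\ge1/k$ on $\Gamma_k$. Applying this to both functions gives
$$0\le\kappa\sum_{j\in\Gamma_k}c_j\varphi(c_j)-\nu_k\varphi(1/k)\le b_k .$$
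We take $\varphi(x)=(x-\varepsilon)_+$, then $\varphi(x)=(e^{-\lambda x}-1+\lambda x)/\lambda$, and we sum over $k$. This gives $|q-q_{\psi^-}|\le b$ and $\psi(\lambda)-\psi^-(\lambda)=O(\lambda)$. By (V), $\psi(\lambda)/\lambda\to\infty$. So $X^-$ has infinite variation and $\psi^-\sim\psi$. The inverses are concave, so they are asymptotically equivalent too.

Let $S_k=\#\{j\in\Gamma_k:E_j\le T\}$. For $k\ge2$, it is a sum of independent Bernoulli variables and $\mathbf E[S_k]\le2\kappa Tn_k/k$. Thus
$$\mathbf P(S_k>d_k)\le e^{(e-1)\mathbf E[S_k]-d_k}\le e^{-\sqrt k}.$$
Almost surely, there is therefore a $k_0$ such that $S_k\le d_k$ for all $k\ge k_0$. For this $k_0$ and $k\ge k_0$, the intervals of group $k$ cover $[0,\nu_k]$ at all times up to $T$. So every jump time of $P_k$ in $[0,T]$ is one of the $E_j$, $j\in\Gamma_k$.

For each member of the family, we have, with a limit in probability,
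$$Y_t-X^-_t=(|\alpha|-\alpha)t+\kappa\beta\Big(Tt-\frac{t^2}2\Big)+\lim_{n\to\infty}\Big[t\sum_{k>n}b_k+\sum_{k\le n}\Big(\sum_{j\in\Gamma_k}c_j\mathbf 1_{\{E_j\le t\}}-\frac{P_k(t)}k\Big)\Big].$$
On the event above, every term is nondecreasing on $[0,T]$. Hence so is $Y-X^-$, first along rational times and then everywhere by right-continuity. ∎

### 5.2 Proofs of Theorems 2.1 and 2.2

**Existence, and Theorem 2.1 (i).** Let $t<T^*$. Each $u\le\theta_t$ lies in $[\theta_{a-},\theta_a]$ for some $a\le t$. By (E1) and (E2),
$$m_X(u,\theta_t)=m_Y(a,t).\tag{5.1}$$
Thus $K^Y_t(s)=K^X_{\theta_t}(\theta_s)$ for all $s\le t$. In particular, $Y$ is regular at $t$ whenever $X$ is regular at $\theta_t$.

The process $X$ is regular at almost every time. By (E1), the inverse of $\theta$ is $1$-Lipschitz, so the preimage of a null set under $\theta$ is null. Hence $Y$ is regular at almost every $t<T^*$, and by (E3) at almost every $t\ge0$. Lemma 3.1 shows that $\mathcal H$ is well defined, lower semicontinuous and finite almost everywhere. The defining limits can be taken along rationals, so $\mathcal H_t$ is a measurable functional of $Y_{\cdot\wedge t}$.

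For $0<t<T^*$, we have $\mathcal H_t=\lim_{s\uparrow t}\ell^X_{\theta_t}(\theta_s)$. If $\theta_{t-}=\theta_t$, this limit is $H^X_{\theta_t}$. Otherwise it is $\ell^X_{\theta_t}(\theta_{t-})$, by continuity. By (5.1), $\ell^X_{\theta_t}$ is constant on $[\theta_{t-},\theta_t)$, so the limit is again $H^X_{\theta_t}$. This proves (i).

Since $Y$ is regular, Lemmas 3.2 and 5.1 give, for $s\le t\le T$,
$$R_{X^-}(s,t)\le R_Y(s,t)\le R_{X^{\mathtt b}}(s,t).\tag{5.2}$$

**Theorem 2.1 (iii).** If (G) fails, then (4.5) and (5.2) show that $\mathcal H$ is unbounded on every nontrivial interval. The sets $\{\mathcal H>n\}$ are open and dense, and we conclude by Baire's theorem.

**Theorem 2.2 and Theorem 2.1 (ii).** Assume (G). Let $\delta$ be small and dyadic, and let $s\le t\le T$ with $t-s\le\delta$. By (5.2) and Proposition 4.2 (i), $R_Y(s,t)\le11w(\delta)$. In particular $\mathcal H$ is finite. The same proposition, applied to $X^-$, gives
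$$Y_s-m_Y(s,t)\le X^-_s-m_{X^-}(s,t)\le5x_\delta .$$
On $\{T^*>T\}$, the left side equals $X_{\theta_s}-m_X(\theta_s,\theta_t)$, by (5.1). We apply Proposition 4.2 (ii) to $X$ on $[0,\theta_T]$ and use Theorem 2.1 (i):
$$\mathcal H_s-\min_{[s,t]}\mathcal H\le H^X_{\theta_s}-\min_{[\theta_s,\theta_t]}H^X\le24w(\delta).$$
Thus, almost surely on $\{T^*>T\}$, for small dyadic $\delta$ we have $|\mathcal H_t-\mathcal H_s|\le24w(\delta)$ whenever $s,t\le T$ and $|t-s|\le\delta$. This is a property of $Y$, so it holds almost surely by (E3).

The lower bound for dyadic $\delta$ follows from Proposition 4.4 and (5.2), because a rise over $[s,t]$ is an increment of $\mathcal H$ within $[s,t]$. Both bounds extend to all small $\delta$, since $w(\delta')\le2w(\delta)$ for $\delta\le\delta'\le2\delta$. This proves Theorem 2.2 and the continuity of $\mathcal H$.

The process of [7, Theorem 2.6] is a continuous adapted functional of $(Y,A)$. It equals $\widetilde H\circ\theta$ on $[0,T^*)$, where $\widetilde H$ is the continuous height process of $X$. Since $\widetilde H=H^X$, it coincides with $\mathcal H$ on $[0,T^*)$, and hence everywhere by (E3). ∎

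### 5.3 Proof of Theorem 2.3

**Proof of (i).** Since $Y=J$ at $l_k$ and $r_k$, we have $\mathcal H_{l_k}=\mathcal H_{r_k}=0$. The pseudometric $d_{\mathcal H}$ satisfies the four-point condition. By Lemma 3.1, for every $a<\mathcal H_t$ there is a time $u\in[l_k,t]$ with $\mathcal H_u=\min_{[u,t]}\mathcal H=a$. So each $\varpi(t)$ is joined to the root $\varpi(l_k)$ by a geodesic, and $\mathcal T_k$ is a real tree.

By Fubini's theorem, there is a deterministic countable dense set $\mathscr D$ of times at which $Y$ is a.s. regular. If $s\in\mathscr D\cap(l_k,t)$, the ancestor of $\varpi(t)$ at height $\min_{[s,t]}\mathcal H$ is also an ancestor of $\varpi(s)$. This height tends to $\mathcal H_t$ as $s\uparrow t$. The ancestral lines of the points $\varpi(s)$, $s\in\mathscr D$, therefore have a dense union. So $\mathcal T_k$ is separable, and $\varpi$ is Borel because each $d_{\mathcal H}(s,\cdot)$ is.

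Given $Y$, the intensity of the $t_p$ is absolutely continuous, so $\mathcal H_{t_p}<\infty$ almost surely. The definition of $s_p$ gives $Y_{s_p-}\le m_Y(s_p,t_p)$, whence $\mathcal H_{s_p}\le\mathcal H_{t_p}$ by Lemma 3.1 (ii). Thus $\mathbf G_k$ is well defined.

Let $S\subset\mathcal T_k$ be the finite set made of the root and the identified points. A route from $x$ to $y$ that uses an identification has length at least $d(x,S)+d(y,S)$. Hence the $1$-Lipschitz projection $\mathcal T_k\to\mathbf G_k$ is a local isometry outside $S$, and $\mathbf G_k$ is complete and separable.

It remains to study the support. Fix $s\in\mathscr D$ and $y\in\mathbb Q$. On the event $\{J_s<y<Y_s\}$, consider the stopping time $\tau=\inf\{t>s:Y_t\le y\}$. It lies in the same excursion interval as $s$. By Lemma 3.1, $\varpi(\tau)$ is the ancestor of $\varpi(s)$ at height $F_s(y)$. Since $F_s$ is continuous, these points are dense in $\mathcal T_k$ as $s$ and $y$ vary. By (5.2),
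$$d_{\mathcal H}(\tau,\tau+u)\le\Big(\mathcal H_\tau-\min_{[\tau,\tau+u]}\mathcal H\Big)+R_{X^{\mathtt b}}(\tau,\tau+u).$$
As $u\to0$, the first term tends to $0$ by lower semicontinuity. The second tends to $0$ in probability, by the strong Markov property and Lemma 4.1. So, for each $r>0$, the proportion of times $u\le\delta$ with $d_{\mathcal H}(\tau,\tau+u)<r$ tends to $1$ in probability as $\delta\to0$. Almost surely, $\varpi(\tau)$ is therefore in the support.

**Proof of (ii) and (iii) when (G) fails.** By Theorem 2.1 (iii) and Lemma 3.1 (iii), $\mathcal H$ takes arbitrarily large finite values in $(l_k,r_k)$. So $\mathcal T_k$ contains points arbitrarily far from $S$, and $\mathbf G_k$ is unbounded.

Fix $x\in\mathcal T_k$ and $r>0$. Choose $t\in(l_k,r_k]$ with $d(x,\varpi(t))\le r/20$. For $s<t$, Lemma 3.1 gives
$$\inf_{[s,t)}\mathcal H=\lim_{u\uparrow t}\ell_u(s)=\ell_t(s)\le\mathcal H_t .$$
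Hence there are times $l_k<s_1<s_2<\dots<t$ such that
$$\min_{[s_1,t]}\mathcal H\ge\mathcal H_t-r/20,\qquad\mathcal H_{s_i}\le\mathcal H_t+r/20\quad\text{for all }i.$$
By Theorem 2.1 (iii) and Lemma 3.1 (iii), each $(s_i,s_{i+1})$ contains a time $u_i$ with $\mathcal H_{u_i}=\mathcal H_t+r/2$. The points $\varpi(u_i)$ are within $0.65r$ of $x$, and their mutual distances are at least $0.9r$.

Thus every ball of radius $r$ contains infinitely many closed balls of radius $r/4$ whose mutual distances are at least $0.4r$. In particular, no ball is totally bounded. Keep $n$ of these balls and iterate. Since $\mathcal T_k$ is complete, we obtain a Cantor set of Hausdorff dimension at least $\log n/\log4$. As $n$ is arbitrary, every ball of $\mathcal T_k$ has infinite Hausdorff dimension. Every nonempty open subset of $\mathbf G_k$ contains an isometric copy of such a ball, which proves (ii) and (iii) in this case.

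**Proof of (ii) and (iii) under (G).** The space $\mathbf G_k$ is a continuous image of $[l_k,r_k]$, so it is compact. By Theorem 2.2 and (4.3), for small $\delta$ it is covered by $1+(r_k-l_k)/\delta$ sets of diameter at most $4C|\log\delta|\,\omega(\delta)$.

If $a>\underline D$, then $\omega(\delta)\le\delta^{1/a}$ along a sequence $\delta\to0$. If $a>\overline D$, this holds for all small $\delta$. Therefore
$$\dim_H\mathbf G_k\le\underline\dim_M\mathbf G_k\le\underline D,\qquad\dim_p\mathbf G_k\le\overline\dim_M\mathbf G_k\le\overline D .$$

We turn to the lower bounds. By Theorem 2.2, $\mathcal H$ is constant on no nontrivial interval. So every nonempty open subset of $\mathbf G_k$ contains an isometric copy of $\varpi(I)$, for some rational interval $I\subset(l_k,r_k)$. It suffices to bound the Hausdorff and packing dimensions of $\varpi(I)$ from below.

Fix $M\ge10$, and choose infinitely many disjoint deterministic subintervals of $I$. For each member of the family of Lemma 5.1, the event of Proposition 4.3 almost surely occurs in one of these subintervals, by independence. Let $t_0$ be its length, and let $t_n=t_0(4M)^{-n}$. We have $d_{\mathcal H}\ge R_Y\ge R_{X^-}$. So we obtain a map $\sigma$ with values in $I$ and a constant $c'>0$ such that
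$$d_{\mathcal H}\big(\sigma(\mathbf i),\sigma(\mathbf j)\big)\ge\xi_n:=c'\omega(t_n)$$
whenever $\mathbf i$ and $\mathbf j$ first differ at position $n$.

For $E\subset\varpi(I)$, let $\mu^*(E)$ be the outer measure of $\{\mathbf i:\varpi(\sigma(\mathbf i))\in E\}$ for the uniform product probability. Set $\chi=\log M/\log(4M)$. If $\operatorname{diam}E<\xi_n$, then all the words in this set share their first $n$ letters. Hence
$$\mu^*(E)\le M^{-n}=(t_n/t_0)^\chi .\tag{5.3}$$

Let $0<a<\underline D$, so that $t\le\omega(t)^a$ for small $t$. Suppose that $\xi_{n+1}\le\operatorname{diam}E<\xi_n$ with $n$ large. Then (5.3) gives
$$\mu^*(E)\le M(t_{n+1}/t_0)^\chi\le C'(\operatorname{diam}E)^{a\chi},$$
where $C'$ does not depend on $E$. Single points have zero measure. By countable subadditivity, $\dim_H\varpi(I)\ge a\chi$.

Now let $0<a<\overline D$, so that $t\le\omega(t)^a$ along a sequence $t\to0$. If such a $t$ lies in $(t_{n+1},t_n]$, then $t_n\le4M\omega(t_n)^a$. By (5.3), for infinitely many $n$, covering a set $E$ by sets of diameter less than $\xi_n$ requires at least $c''\mu^*(E)\,\xi_n^{-a\chi}$ of them, for a constant $c''>0$. So $\overline\dim_ME\ge a\chi$ whenever $\mu^*(E)>0$. Every countable cover of $\varpi(I)$ contains such a set, and hence $\dim_p\varpi(I)\ge a\chi$.

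Letting $M\to\infty$, so that $\chi\to1$, and letting $a$ increase to $\underline D$ or $\overline D$ completes the proof. ∎

**Proof of Corollary 2.5.** The modulus of continuity is given by Propositions 4.2 and 4.4. The last argument above uses only this modulus and Proposition 4.3. It therefore applies to the trees coded by the excursions of the height process of any Lévy process as in Section 4 that satisfies (G). These excursions form a Poisson process whose intensity is the excursion measure, which gives the result. ∎

## Appendix A. The dimension exponents

**Proof of Proposition 2.4 (i).** If (G) fails, then $\gamma=1$, and (1.2) fails too, so there is nothing to prove. Assume (G). Let $\Phi(\lambda)=\psi(\lambda)/\lambda$, which is nondecreasing, and set
$$W(\lambda)=\frac1{\Phi(\lambda)}+\int_\lambda^\infty\frac{du}{\psi(u)},\qquad Q(\lambda)=\frac{\log\psi(\lambda)}{\log(1/W(\lambda))} .$$
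By (4.2), $\underline D$ and $\overline D$ are the lower and upper limits of $Q$ at infinity. Since $W\ge1/\Phi$, we have $Q\ge\log\psi/\log\Phi$ for large $\lambda$. The lower and upper limits of the latter ratio are $\eta/(\eta-1)$ and $\gamma/(\gamma-1)$. This proves the lower bounds on $\underline D$ and $\overline D$, and it shows that $\overline D=\infty$ when $\gamma=1$.

Now assume (1.2), which holds if $\gamma>1$. Fix $n>2$. For large $\lambda$ and $u\ge\lambda$, we have $\Phi(u)\ge(\log u)^n$, and hence $\Phi(u)\ge\Phi(\lambda)^{1-2/n}(\log u)^2$. It follows that $W(\lambda)\le2\Phi(\lambda)^{-1+2/n}$. Since $n$ is arbitrary, $Q=(1+o(1))\log\psi/\log\Phi$, and both lower bounds are equalities. ∎

**Proof of Proposition 2.4 (ii).** Take $\alpha=\beta=0$ and $\kappa=1$. Let $p_k=\max(1/(d-2),1/k)$, and fix $k_0$ such that $k\ge2p_k+2$ for all $k\ge k_0$. Define integers by
$$e_{k_0}=k_0,\qquad e_{k+1}=\big\lceil2^{(k-p_k)e_k}\big\rceil .$$
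Note that $e_{k+1}\ge2^{ke_k/2}$. Set
$$\mathsf a_k=2^{ke_k},\qquad\mathsf b_k=2^{(k+1)e_k},\qquad\mathsf z_k=2^{ke_k+e_{k+1}}\in(\mathsf b_k,\mathsf b_{k+1}).$$
Let $(c_j)$ consist of $\mathsf a_k\mathsf b_k^2$ copies of $1/\mathsf b_k$ for each $k\ge k_0$. Then $\sum c_j^3=\sum2^{-e_k}<\infty$ and $\sum c_j^2=\sum\mathsf a_k=\infty$.

Since $e^{-x}-1+x\asymp x\wedge x^2$, we have $\Phi(\lambda)\asymp\sum_k\mathsf a_k(1\wedge\lambda/\mathsf b_k)$. Thus, uniformly in $k$,
$$\Phi(\lambda)\asymp\mathsf a_k\ \text{ on }[\mathsf b_k,\mathsf z_k],\qquad\Phi(\lambda)\asymp2^{-e_{k+1}}\lambda\ \text{ on }[\mathsf z_k,\mathsf b_{k+1}].$$
We get $\psi(\mathsf b_k)\asymp\mathsf b_k^{(2k+1)/(k+1)}$, so $\eta=2$. We also get $\log\psi(\mathsf z_k)\sim\log\mathsf z_k$, so $\gamma=1$. Moreover,
$$\int_{\mathsf b_k}^{\mathsf b_{k+1}}\frac{d\lambda}{\psi(\lambda)}\asymp\frac{e_{k+1}}{\mathsf a_k}\asymp2^{-p_ke_k}.$$
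These terms eventually decrease faster than geometrically, so (G) holds. We estimate $Q$ on three ranges, as $k\to\infty$.

- On $[\mathsf b_k,\sqrt{\mathsf b_k\mathsf z_k}]$, we have $W\gtrsim2^{-p_ke_k}$ and $\log\psi\gtrsim ke_k$. So $Q\gtrsim k/p_k\to\infty$.
- On $[\sqrt{\mathsf b_k\mathsf z_k},\mathsf z_k]$, we have $W\gtrsim1/\mathsf a_k$ and $\log\psi\gtrsim e_{k+1}$. So $Q\gtrsim e_{k+1}/(ke_k)\to\infty$.
- On $[\mathsf z_k,\mathsf b_{k+1}]$, write $\lambda=2^{e_{k+1}+y}$ with $ke_k\le y\le(k+1)e_{k+1}$. Then $\psi(\lambda)\asymp2^{e_{k+1}+2y}$ and $W(\lambda)\asymp2^{-y}+2^{-p_{k+1}e_{k+1}}$. Uniformly in $y$,
$$Q(\lambda)=(1+o(1))\,\frac{e_{k+1}+2y}{\min(y,\,p_{k+1}e_{k+1})} .$$

The last fraction is smallest at $y=p_{k+1}e_{k+1}$, which lies in the allowed range for large $k$. Its value there is $2+1/p_{k+1}$, which tends to $d$. Hence $\underline D=d$. ∎
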